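# Exact thresholds and vortex states for multibreathers in Klein-Gordon chains with long range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when interactions beyond nearest neighbors create phase-shift multibreathers in a weakly coupled Klein-Gordon chain. The number $n+1$ of excited sites is arbitrary, and the amplitude need not be small. For any interaction range we give an explicit condition under which only the $2^n$ standard multibreathers exist, and we count their unstable multipliers. With next-nearest-neighbor coupling of relative strength $k>0$, phase-shift states first appear exactly at $k=[4\gamma\cos^2(\pi/2n)]^{-1}$, where $\gamma$ is a constant of the single oscillator. This holds for all even single-well potentials and for a class of asymmetric ones that includes the Morse and cubic potentials. We also find every stable standard configuration of this chain. Finally, we settle two open questions. Three-site phase-shift configurations have equal phase differences for every single-well potential when $0<k\le1$. The hard quartic chain with equal first and third neighbor couplings has four-site vortices at every amplitude, although its discrete nonlinear Schrödinger approximation has none.

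## I. Introduction

Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices [1]. MacKay and Aubry [2] constructed them by continuation from the anti-continuum limit of uncoupled oscillators, and they have since been found in many physical systems [3]. When several sites are excited one speaks of multibreathers. The basic questions are then which phase differences survive the coupling, and which of the resulting states are stable.

For nearest-neighbor Klein-Gordon (KG) chains these questions have been answered through Aubry's band theory [4,5] and the effective Hamiltonian method [6,7]; configurations with holes are treated in [8]. Adjacent excited sites can only have the *standard* phase differences $0$ and $\pi$ [9], and the number of unstable multipliers can be read off from these [7].

Koukouloyannis, Kevrekidis, Cuevas and Rothos [10] derived the persistence conditions for longer interaction ranges. For three and four sites they found *phase-shift* multibreathers, which branch from standard ones at critical couplings. Those couplings were located by a vanishing eigenvalue, while the global picture was numerical. Even for three sites, the equality of the two phase differences was left as an open problem. Rapti [11] applied band theory to interactions with up to three neighbors, and related bifurcations occur in the discrete nonlinear Schrödinger (DNLS) equation [12].

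Later work addressed couplings for which the persistence conditions are degenerate. Penati et al. excluded four-site vortices in the DNLS chain with equal first and third neighbor couplings [13], and in the quartic zigzag KG chain at small amplitude [14]; see also [15]. The KG chain with equal first and third neighbor couplings, which motivated [13], was left undecided in [14].

The present work passes from three or four sites to any number, and from local bifurcations to global statements. Section II reduces the infinite chain to a function on a torus. Section III proves a sharp triangle inequality for the interaction of two oscillators and deduces the criterion for arbitrary range (Theorem 1). Section IV solves the three-site problem of [10] (Theorem 2). Section V gives the critical couplings of the next-nearest-neighbor chain for every $n$ (Theorem 3). Section VI proves that the vortices left undecided in [14] exist (Theorem 4), and Section VII explains why the DNLS equation misses them. Section VIII concludes.

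## II. Background: the reduced problem

We consider

$$H=H_0+\varepsilon H_1=\sum_{i\in\mathbb Z}\Big[\frac{p_i^2}{2}+V(x_i)\Big]+\frac\varepsilon2\sum_{i\in\mathbb Z}\sum_{j=1}^r k_j(x_i-x_{i+j})^2, \tag{1}$$

with $k_1=1$, $r\le\infty$ and $\sum|k_j|<\infty$. The potential is smooth, with $V(0)=V'(0)=0$ and $V''(0)=\omega_p^2>0$.

Fix an orbit of the single oscillator with frequency $\omega$ and action $J$, and write it as

$$x(w)=\sum_{m\ge0}A_m\cos mw,\qquad w=\omega t,\qquad v:=-x'>0\ \text{ on }(0,\pi).$$

We assume throughout that:

- the orbit lies in a *single well*, i.e. $\xi V'(\xi)>0$ for all $\xi\neq0$ in its range;
- $\omega_J:=\partial\omega/\partial J\ne0$;
- $2\omega_p/\omega\notin\mathbb Z$ (existence statements need only $\omega_p/\omega\notin\mathbb Z$).

As in [10], we put $P=\varepsilon\omega_J$. "Small $\varepsilon$" means $0<|\varepsilon|<\varepsilon_0$, where $\varepsilon_0$ may depend on all other data. We write $\langle\cdot\rangle$ for the mean over $w$, and $\langle\cdot,\cdot\rangle$ for the associated scalar product, summed over sites where appropriate.

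### A. Persistence of multibreathers

We recall the effective Hamiltonian method [6] in Lyapunov-Schmidt form. Localized solutions of frequency $\omega$ are the critical points in $\ell^2(\mathbb Z;H^2_{\rm per})$ of

$$\mathcal S(u)=\sum_i\big\langle V(u_i)-\tfrac12\omega^2u_i'^2\big\rangle+\frac\varepsilon2\langle u,Ku\rangle,\qquad (Ku)_i=\sum_jk_j(2u_i-u_{i-j}-u_{i+j}).$$

At $\varepsilon=0$ there is a torus of solutions $X(\theta)$, with $X_i=x(w+\theta_i)$ for $0\le i\le n$ and $X_i=0$ otherwise. We take $n\ge2$. A *multibreather* is a solution in a fixed small neighborhood of this torus, taken modulo time translation.

Since $\omega_J\neq0$, the kernel of $L=\omega^2\partial_w^2+V''(x)$ is spanned by $x'$. By nonresonance, the kernel $\mathcal N$ of the uncoupled Hessian is therefore the tangent space of the torus. The implicit function theorem gives a unique small $y(\theta,\varepsilon)\perp\mathcal N$, smooth and $O(\varepsilon)$, such that $u=X+y$ satisfies $\mathcal S'(u)\in\mathcal N$. By translation invariance,

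$$\mathcal S(u)=\text{const}+\varepsilon F_\varepsilon(\phi),\qquad \phi_i=\theta_i-\theta_{i-1},\quad i=1,\dots,n.$$

The function $F_\varepsilon(\phi)$ is smooth in $(\phi,\varepsilon)$, and multibreathers correspond one-to-one to its critical points on $\mathbb T^n$. Time reversal makes $F_\varepsilon$ even, so the standard points $\{0,\pi\}^n$ are always critical. All other critical points are called phase-shift multibreathers.

Let $I$ run over the subintervals of $\{1,\dots,n\}$, let $\mathbf 1_I$ be the indicator vector, and put $\phi_I=\sum_{i\in I}\phi_i$. Define

$$C(\phi)=\langle x(w)x(w+\phi)\rangle,\qquad M(\phi)=-2C'(\phi)=\sum_m mA_m^2\sin m\phi,\qquad f=\tfrac12M'.$$

Then $F_0=\langle H_1\rangle=\text{const}-\sum_Ik_{|I|}C(\phi_I)$. Its critical points solve the persistence conditions of [10],

$$\sum_{I\ni i}k_{|I|}M(\phi_I)=0,\qquad i=1,\dots,n, \tag{2}$$

and its Hessian is

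$$B(\phi)=\sum_Ik_{|I|}f(\phi_I)\,\mathbf 1_I\mathbf 1_I^T. \tag{3}$$

### B. Stability of multibreathers

Let $U$ be the number of Floquet multipliers outside the unit circle. "Stable" means spectrally stable, i.e. $U=0$. Let $\nu(\cdot)$ count the negative eigenvalues of a symmetric matrix. We need a stability criterion that also covers degenerate critical points, and we obtain it from Aubry's band argument [4].

At $\varepsilon=0$ the Floquet spectrum consists of the three distinct points $1$ and $e^{\pm2\pi {\rm i}\omega_p/\omega}$. The last two have definite Krein signature, so the spectrum issuing from them stays on the unit circle [4,16]. The $2n+2$ multipliers near $1$ are the numbers $e^{2\pi{\rm i}\mu}$ for which

$$\mathcal L_\mu=\omega^2(\partial_w+{\rm i}\mu)^2+V''(u)+\varepsilon K$$

is singular. Let $D(\mu)$ be the Schur complement of $\mathcal L_\mu$ on $\mathcal N$, written as a form in the basis $\partial X/\partial\theta_i$. It is analytic in $\mu$ and Hermitian for real $\mu$, and the multipliers correspond to the zeros of $\det D$.

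At $\varepsilon=0$ we have $D=d(\mu)\,\mathrm{Id}$. Using $L\,\partial_\omega x=-2\omega x''$ and $J=\omega\langle x'^2\rangle$, we find

$$d(\mu)=-\omega^2\mu^2\big[\langle x'^2\rangle+4\omega^2\langle x'',L^{-1}x''\rangle\big]+O(\mu^3)=-\frac{\omega^2\mu^2}{\omega_J}+O(\mu^3).$$

Hence, uniformly in $\theta$,

$$\omega_JD(\mu)=\omega_JD(0)-\omega^2\mu^2\,\mathrm{Id}+O(|\mu|^3+|\varepsilon\mu|). \tag{4}$$

Differentiating the relation $\mathcal S'(u)\in\mathcal N$ at a critical point gives $\mathcal L_0\,\partial u/\partial\theta_i\in\mathcal N$. Thus $\langle\partial_{\theta_i}u,\mathcal L_0\partial_{\theta_j}u\rangle$ equals $D(0)$ evaluated on the projections of these vectors to $\mathcal N$. It follows that $\omega_JD(0)$ is congruent to $P\,\partial^2_\theta F_\varepsilon$ through a matrix $\mathrm{Id}+O(\varepsilon)$. In particular, it has $\nu=\nu(P\,\partial_\phi^2F_\varepsilon)$ negative eigenvalues.

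Fix a small $\mu_0>0$. For small $\varepsilon$, (4) shows that $\omega_JD(\pm\mu_0)$ is negative definite. By Rouché's theorem, $\det D$ has $2n+2$ zeros in $|\mu|<\mu_0$. By Rellich's theorem, the eigenvalues of $\omega_JD(\mu)$ can be chosen analytic on $[-\mu_0,\mu_0]$. Each branch that is nonnegative at $\mu=0$ has at least two real zeros, counted with multiplicity. So at most $2\nu$ zeros are nonreal, and they come in conjugate pairs. This gives $U\le\nu$.

For a lower bound, suppose that the critical points converge to $\phi^0$ as $\varepsilon\to0$. Rescale $\mu$ by $|\varepsilon|^{1/2}$ in (4). By Hurwitz's theorem the zeros satisfy $\omega^2\mu^2=P\chi+o(\varepsilon)$, where $\chi$ runs over the eigenvalues of $\partial_\theta^2F_0$ at $\phi^0$. This is the leading order formula of [6,10], and each $\chi$ with $P\chi<0$ gives an unstable multiplier. We have shown:

**Lemma 1.** *For small $\varepsilon$, every critical point $\phi^\varepsilon$ of $F_\varepsilon$ satisfies $U\le\nu(P\,\partial^2_\phi F_\varepsilon(\phi^\varepsilon))$. If $\phi^\varepsilon\to\phi^0$, then also $U\ge\nu(PB(\phi^0))$, with equality when $B(\phi^0)$ is invertible.*

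Now suppose that $B$ has a positive eigenvalue at every standard point. Then no standard point maximizes $F_0$, so the global maximum points of $F_\varepsilon$ stay away from $\{0,\pi\}^n$. Applying Lemma 1 at such a maximum gives:

**Lemma 2.** *If $B$ has a positive eigenvalue at every standard point, then for small $\varepsilon$ there is a phase-shift multibreather, and it is stable if $P<0$.*

## III. Klein-Gordon chain with long range interactions

### A. The function $M$

From the Fourier series of $x$ we get

$$M(\phi)=\frac1\pi\int_0^\pi v(w)\,[x(w-\phi)-x(w+\phi)]\,dw. \tag{5}$$

For $w,\phi\in(0,\pi)$ we have $\cos(w-\phi)>\cos(w+\phi)$, so the bracket is positive. Therefore

$$M>0\quad\text{on }(0,\pi), \tag{6}$$

which is the statement of [9]. This proof applies to any smooth, even, $2\pi$-periodic function that decreases strictly on $(0,\pi)$.

Write $f_0=f(0)$ and $f_\pi=f(\pi)$. The Fourier series gives $|f|\le f_0$, and (5) gives $f_\pi=-\frac1\pi\int_0^\pi v(w)v(\pi-w)\,dw<0$. We set

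$$\gamma=f_0/|f_\pi|\ge1,\qquad G(\phi)=M(\phi)/\sin\phi .$$

Thus $G$ is positive and continuous, with $G(0)=2f_0$ and $G(\pi)=2|f_\pi|$. We shall use two classes of oscillators:

- **(S)** $V$ is even.
- **(A)** The equation $V''(\xi)=\omega^2$ has at most one root in the range of the orbit.

Class (S) contains the hard and soft quartic and the sine-Gordon potentials. Class (A) contains the cubic and Morse potentials at all amplitudes.

Class (A) also contains the potential $V=x^2/2-0.15x^3/3-0.05x^4/4$ of [10], for every $\omega<1$. Its barrier at $x=(\sqrt{89}-3)/2$ is lower than $2.18$, whereas $V(-2)=2.2$. The orbit therefore lies in $x>-2$, where $V''-\omega^2=1-\omega^2-0.15x(x+2)$ has a single root.

*Case (S).* Only odd harmonics occur, so $M(\pi-\phi)=M(\phi)$ and $\gamma=1$. The function $v(w+\pi/2)$ is even, and it decreases strictly on $(0,\pi)$ because $v'=V'(x)/\omega^2$. Its cosine coefficients are $\pm mA_m$, so applying (6) to it gives $M''<0$ on $(0,\pi)$. Hence $|M(\phi)|$ is an increasing concave function of the distance from $\phi$ to $\pi\mathbb Z$, vanishing at distance zero. Such a function is subadditive in $\phi$.

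*Case (A).* Define $h\in C^1[-1,1]$ by $h(\cos w)=v(w)/\sin w$. The Wronskian $W=v'\sin w-v\cos w$ vanishes at $0$ and $\pi$. Since $Lv=0$,

$$W'=\big(1-V''(x)/\omega^2\big)\,v\sin w .$$

By (A) and Rolle's theorem, $W$ has no zero in $(0,\pi)$. So $h'$ has a strict constant sign on $(-1,1)$.

Put $e_\phi=(\cos\phi,\sin\phi)$. The bracket in (5) equals $\sin\phi\int_{-\sin w}^{\sin w}h(\cos w\cos\phi+s\sin\phi)\,ds$. With $\zeta=(\cos w,s)$, formula (5) becomes an integral over the unit disc:

$$G(\phi)=\frac1\pi\int_{|\zeta|<1}h(\zeta\cdot e_0)\,h(\zeta\cdot e_\phi)\,d\zeta .$$

Differentiation in $\phi$ produces the factor $\zeta\cdot e_{\phi+\pi/2}$. This is the derivative of $-\frac12(1-|\zeta|^2)$ in the direction $e_{\phi+\pi/2}$, along which $\zeta\cdot e_\phi$ is constant. Integrating by parts in that direction, we obtain for $0<\phi<\pi$

$$G'(\phi)=-\frac{\sin\phi}{2\pi}\int_{|\zeta|<1}h'(\zeta\cdot e_0)\,h'(\zeta\cdot e_\phi)\,(1-|\zeta|^2)\,d\zeta<0 .$$

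(This identity is a version of the dimension-shifting formulas for convolutions on spheres [17].) Consequently $2|f_\pi||\sin\phi|\le|M(\phi)|\le2f_0|\sin\phi|$ for all $\phi$. Since $|\sin\phi|$ is subadditive, the two cases together give:

**Lemma 3.** *On $(0,\pi)$ we have $M''<0$ under (S) and $G'<0$ under (A). In both cases, for any finite set of angles,*

$$\Big|M\Big(\sum_i\phi_i\Big)\Big|\le\gamma\sum_i|M(\phi_i)|. \tag{7}$$

The constant is optimal, as one sees by taking $\phi_1=\pi$ and $\phi_2\to\pi$.

### B. Persistence and stability of multibreathers

We collect the couplings beyond nearest neighbors in the $n\times n$ matrix

$$Q=\sum_{|I|\ge2}|k_{|I|}|\,\mathbf 1_I\mathbf 1_I^T,$$

and write $\|Q\|$ for its largest eigenvalue.

Assume (S) or (A), and $\gamma\|Q\|<1$. Let $\phi$ solve (2), and put $g_i=|M(\phi_i)|$. By (2) and (7),

$$g_i\le\sum_{I\ni i,\ |I|\ge2}|k_{|I|}|\,|M(\phi_I)|\le\gamma\,(Qg)_i .$$

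Multiplying by $g_i$ and summing gives $|g|^2\le\gamma\|Q\|\,|g|^2$. Hence $g=0$, and $\phi$ is standard by (6).

At a standard point, the terms of (3) with $|I|=1$ form a diagonal matrix with entries $f_0$ or $f_\pi$. The remaining terms have norm at most $f_0\|Q\|<|f_\pi|\le f_0$. So $B$ is invertible and has the inertia of that diagonal matrix. Thus $F_0$ is a Morse function with exactly $2^n$ critical points, and so is $F_\varepsilon$ for small $\varepsilon$. Lemma 1 then determines $U$.

To see that the condition is sharp, suppose that $(-1)^jk_j\ge0$ for $j\ge2$. Suppose also that $V$ is even, or else that $k_3=k_5=\dots=0$. At the anti-phase point $(\pi,\dots,\pi)$, formula (3) reads

$$B=|f_\pi|(\gamma Q-\mathrm{Id}). \tag{8}$$

Every other standard point has some $\phi_i=0$, and there $B_{ii}\ge f_0(1-Q_{ii})$. So Lemma 2 applies whenever $\max_iQ_{ii}<1<\gamma\|Q\|$. We obtain:

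**Theorem 1.** *Let $n$ and $r$ be arbitrary and $\varepsilon$ small.*

*(a) Assume (S) or (A), and $\gamma\|Q\|<1$. Then there are exactly $2^n$ multibreathers on the sites $0,\dots,n$, all standard. For each of them, $U$ is the number of indices with $\phi_i=0$ if $P<0$, and the number with $\phi_i=\pi$ if $P>0$.*

*(b) Assume $(-1)^jk_j\ge0$ for $j\ge2$, and that $V$ is even or $k_3=k_5=\dots=0$. If $\max_iQ_{ii}<1<\gamma\|Q\|$, there is a phase-shift multibreather, stable if $P<0$.*

**Remark 1:** If $Q_{ii}>0$, then row $i$ also has a positive off-diagonal entry. So $\|Q\|>\max_iQ_{ii}$ whenever $Q\ne0$. When the couplings $k_2,k_3,\dots$ in (b) are scaled up together, phase-shift states therefore appear as soon as $\gamma\|Q\|$ exceeds $1$. For even potentials, the constant in (a) is thus optimal for every $n$ and every profile $|k_j|$.

**Remark 2:** The row sums of $Q$ are at most $\sum_{j\ge2}j^2|k_j|$. Hence (a) holds for every $n$ if

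$$\gamma\sum_{j\ge2}j^2|k_j|<1 .$$

For even potentials this covers $k_j=j^{-s}$ with $s\ge4$, and $k_j=\lambda^{j-1}$ with $\lambda>0$ and $1+\lambda<2(1-\lambda)^3$. Such decay laws were proposed for study in [10].

**Remark 3:** Without (S) or (A), inequality (7) holds with $\max G/\min G$ in place of $\gamma$. Part (a) then holds with that constant, by the same proof.

## IV. 3-site breathers with $r=2$

Let $n=2$ and $k_2=k>0$. Conditions (2) read

$$M(\phi_1)=M(\phi_2)=-kM(\phi_1+\phi_2). \tag{9}$$

The open problem of [10, Sec. IV A, Remark 2], posed there for $k=1$, is to show that nonstandard solutions have $\phi_1=\phi_2$.

### A. Persistence of multibreathers

We first prove that, for every single-well orbit,

$$M(\phi)>M(\psi)\qquad\text{if}\quad 2\pi-2\psi\le\phi<\psi<\pi . \tag{10}$$

The bracket in (5) is the integral of $v$ over the interval

$$N_\phi(w)=\big[\,|w-\phi|,\ \min(w+\phi,\,2\pi-w-\phi)\,\big].$$

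The relation $s\in N_\phi(w)$ means $|w-s|\le\phi\le w+s\le2\pi-\phi$, so it is symmetric in $s$ and $w$. In a single well $v$ first increases and then decreases on $(0,\pi)$. Its level sets $E_t=\{w\in(0,\pi):v(w)>t\}$ are therefore nested intervals. Writing both factors $v$ as $\int_0^\infty\mathbf 1_{E_t}\,dt$ and using the symmetry, we get

$$M(\phi)=\frac2\pi\iint_{0<t<t'}\int_{E_{t'}}|E_t\cap N_\phi(w)|\,dw\,dt\,dt' .$$

In this integral $w$ belongs to $E_t$. Let $w_+$ be the right endpoint of $E_t$. The part of $E_t\cap N_\phi(w)$ to the right of $w$ has length $\ell(\phi)=\max\{0,\min(\phi,\Lambda(\phi))\}$, where

$$\Lambda(\phi)=\min\{2w,\ w_+-w,\ w_++w-\phi,\ 2\pi-2w-\phi,\ 2\pi-2\phi\}.$$

The function $\Lambda$ is nonincreasing, and $\Lambda(\psi)\le2\pi-2\psi\le\phi$. Hence $\ell(\psi)\le\ell(\phi)$. Reflection about $\pi/2$ gives the same inequality for the part to the left of $w$. Finally, $\ell(\psi)=0<\ell(\phi)$ for $\pi-\psi/2<w<\pi-\phi/2$. This proves (10).

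Now take a nonstandard solution of (9). The common value in (9) is nonzero, and by time reversal we may assume it is positive. Then $\phi_1$, $\phi_2$ and $\phi_3:=2\pi-\phi_1-\phi_2$ all lie in $(0,\pi)$, and

$$M(\phi_1)=M(\phi_2)=kM(\phi_3).$$

Inequality (10) applies whenever $\psi$ is the largest of these three angles and $\phi$ is a strictly smaller one. For $k=1$ this forces all three to be equal. In general, suppose that $\phi_1<\phi_2$.

- Let $k\le1$. If $\phi_3\le\phi_2$, then $M(\phi_1)>M(\phi_2)$. If $\phi_3>\phi_2$, then $M(\phi_2)>M(\phi_3)\ge kM(\phi_3)$. Both are impossible.
- Let (S) or (A) hold. Since $\phi_1+\phi_2>\pi$, we have $\sin\phi_1>\sin\phi_2$. Lemma 3 then gives $M(\phi_1)>M(\phi_2)$, which is again impossible.

So $\phi_1=\phi_2=\phi\in(\pi/2,\pi)$ in either case, and (9) reduces to

$$k=k(\phi):=\frac{G(\phi)}{2|\cos\phi|\,G(2\pi-2\phi)} .$$

Under (A), Lemma 3 gives $k'(\phi)<0$, and $k(\phi)$ decreases from $\infty$ to $1/(2\gamma)$.

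### B. Stability of multibreathers

On this branch the eigenvalues of $B$ are

$$f(\phi)=\tfrac12(G'\sin\phi+G\cos\phi),\qquad f(\phi)+2kf(2\phi)=-\tfrac12k'(\phi)M(2\phi).$$

The second identity follows by differentiating $M(\phi)+k(\phi)M(2\phi)=0$. Under (A) both eigenvalues are negative. With Lemma 1 we conclude:

**Theorem 2.** *Let $n=2$ and $k>0$. Assume $k\le1$, or (S), or (A). Then every nonstandard solution of (9) has $\phi_1=\phi_2$. For $k=1$ the only ones are $\pm(2\pi/3,2\pi/3)$.*

*Under (A) there is none for $k\le1/(2\gamma)$, and exactly one pair $\pm(\phi,\phi)$ for each $k>1/(2\gamma)$. For small $\varepsilon$ this pair continues to multibreathers, with $U=0$ if $P<0$ and $U=2$ if $P>0$.*

**Remark:** The potential of [10] belongs to class (A). Its three-site bifurcation diagram, computed there, is therefore complete.

## V. $(n+1)$-site breathers with $r=2$

### A. Persistence of multibreathers

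Let $k_2=k>0$ and let $n$ be arbitrary. The substitution $z_i=(-1)^iy_i$ turns $z^TQz$ into $k\sum(y_{i+1}-y_i)^2$. This is $k$ times the Laplacian form of a path with $n$ vertices, so $\|Q\|=4k\cos^2(\pi/2n)$. The condition of Theorem 1(a) becomes

$$k<k^{(1)}:=\frac1{4\gamma\cos^2(\pi/2n)} . \tag{11}$$

### B. Stability of multibreathers

At a standard point, the same substitution turns $-z^TBz/|f_\pi|$ into

$$T(y)=\sum_{i=1}^nd_iy_i^2+k\sum_{i=1}^{n-1}c_i(y_{i+1}-y_i)^2 .$$

Here $d_i=1$ if $\phi_i=\pi$, and $d_i=-\gamma$ if $\phi_i=0$. Likewise $c_i=1$ if $\phi_i\ne\phi_{i+1}$, and $c_i=-\gamma$ otherwise.

For the in-phase configuration $T$ is negative definite. For any other, $T$ is positive on the indicator vector of a maximal run of $\pi$'s. By Lemma 1 this settles the case $P>0$.

For $P<0$ we must find the configurations with $T\ge0$. If $T\ge0$ and $T(y)\le0$, then the bilinear form $T(y,\cdot)$ vanishes. We use this with three test vectors, writing $\mathbf e_i$ for the unit vectors.

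1. If $\phi_i=0$ and a neighboring entry is also $0$, then $T(\mathbf e_i)\le-\gamma+k(1-\gamma)<0$.
2. If $(\phi_{i-2},\phi_{i-1},\phi_i)=(\pi,\pi,0)$, take $y=\mathbf e_{i-1}+\mathbf e_i$. Then $T(y)\le(1-\gamma)(1+k)\le0$, but $T(y,\mathbf e_{i-2})=\gamma k\ne0$. The pattern $(0,\pi,\pi)$ is excluded in the same way.
3. Only the anti-phase and the alternating configurations remain. For an alternating one take $y=(1,\dots,1)$. Since $T(y,\mathbf e_i)=d_i\ne0$, we need $T(y)=\sum d_i>0$.

The last condition holds only for $(\pi,0,\pi,\dots,0,\pi)$, and only when

$$n\text{ is odd and }\gamma(n-1)<n+1. \tag{12}$$

When (12) holds, define

$$k^{(2)}=\sup_{y\ \rm nonconstant}\ \frac{\gamma\sum_{i\ \rm even}y_i^2-\sum_{i\ \rm odd}y_i^2}{\sum_i(y_{i+1}-y_i)^2}. \tag{13}$$

This is finite, because the numerator is negative near the nonzero constant vectors. Taking $y=\mathbf e_2$ shows $k^{(2)}\ge\gamma/2>k^{(1)}$. When (12) fails, put $k^{(2)}=\infty$.

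For $(\pi,0,\dots,0,\pi)$, the form $T$ is positive definite if $k>k^{(2)}$ and has a negative direction if $k<k^{(2)}$. For the anti-phase configuration, (8) shows that $T$ is positive definite if $k<k^{(1)}$ and has a negative direction if $k>k^{(1)}$. Lemmas 1 and 2 and Theorem 1 now give:

**Theorem 3.** *Let $r=2$, $n\ge2$, $k>0$ with $k\ne k^{(1)},k^{(2)}$, and let $\varepsilon$ be small. The stable standard multibreathers are exactly those in Table I. For $k^{(1)}<k<k^{(2)}$ there is a phase-shift multibreather, stable if $P<0$. Under (S) or (A) there is no phase-shift multibreather for $k<k^{(1)}$.*

| | $k<k^{(1)}$ | $k^{(1)}<k<k^{(2)}$ | $k>k^{(2)}$ |
|---|---|---|---|
| $P<0$ | $(\pi,\dots,\pi)$ | none | $(\pi,0,\pi,\dots,0,\pi)$ |
| $P>0$ | $(0,\dots,0)$ | $(0,\dots,0)$ | $(0,\dots,0)$ |

*Table I: The stable standard configurations for $r=2$ and any number of sites.*

**Remark 1:** For the alternating configuration, $T$ is tridiagonal with negative off-diagonal entries. By the Perron-Frobenius theorem, $k^{(2)}$ is the value of $k$ at which $T$ has a positive null vector. Such a vector solves $(d_i+2k)y_i=k(y_{i-1}+y_{i+1})$ with $y_0=y_1$ and $y_{n+1}=y_n$. This gives

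$$k^{(2)}=\frac{\gamma}{2-\gamma}\quad(n=3,\ \gamma<2),\qquad k^{(2)}=\frac1{2\sin(\pi/2n)}\quad(\gamma=1,\ n\text{ odd}).$$

The null vectors are $(k,k+1,k)$ and $y_i=\sqrt{2k+(-1)^i}\,\cos\big[(2i-n-1)\pi/4n\big]$ respectively. The three critical values $1/(2\gamma)$, $1/(3\gamma)$ and $\gamma/(2-\gamma)$ of [10] are the cases $n=2,3$ of (11) and (13).

**Remark 2:** If the number of sites is odd, or if $\gamma>1$ and $n\ge(\gamma+1)/(\gamma-1)$, then $k^{(2)}=\infty$. Phase-shift states then exist for all $k>k^{(1)}$. For class (A), the return to a stable standard state seen in [10] is thus confined to short multibreathers. For $\gamma=1$, $k^{(1)}$ tends to the familiar frustration threshold $1/4$ of the classical $J_1$-$J_2$ spin chain.

**Remark 3:** It is reported in [10] that four-site phase-shift states with $r=2$ have $\phi_1=\phi_3$. There are others. For $k=1$, the point $(\pi/2,\pi,-\pi/2)$ solves (2), since $M$ is odd and $2\pi$-periodic. Every weight in (3) is then $f_\pi$ or $f(\pi/2)=G'(\pi/2)/2$, so $B$ is negative definite under (A). This zigzag vortex therefore persists and is stable for $P<0$. For the even quartic potential at small amplitude it does not persist [14].

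## VI. 4-site breathers with $r=3$

We now take $n=3$, $k_2=0$, $k_3=1$ and $V=x^2/2+x^4/4$, which is the model $\mathcal H_{101}$ of [14]. Its orbits have $\omega>1$ and $\omega_J>0$. The vortex $(\pi/2,\pi/2,\pi/2)$ solves (2), but $B$ is the zero matrix there. We therefore expand the reduced action to third order.

### A. Expansion near the vortex

Write $K=4-\mathcal A$, where $(\mathcal Au)_i=u_{i-3}+u_{i-1}+u_{i+1}+u_{i+3}$. We absorb the diagonal part into the even potential $V+2\eta x^2$, treat $\eta$ as an independent small parameter, and set $\eta=\varepsilon$ at the end. The orbit of frequency $\omega$, the reduction of Section II and all coefficients below depend smoothly on $\eta$.

Let $R$ be the inverse of the uncoupled Hessian on $\mathcal N^\perp$, extended by zero on $\mathcal N$. It acts sitewise, as an operator $R_i$ on the sites $i=0,\dots,3$ and as $R_*=(\omega^2\partial_w^2+1+4\eta)^{-1}$ elsewhere. Then $y=\varepsilon z+O(\varepsilon^2)$ with $z=R\mathcal AX$, and

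$$\mathcal S=\text{const}-\varepsilon S_1-\varepsilon^2S_2-\varepsilon^3S_3+O(\varepsilon^4), \tag{14}$$

$$S_1=\tfrac12\langle X,\mathcal AX\rangle,\qquad S_2=\tfrac12\langle\mathcal AX,z\rangle,\qquad S_3=\tfrac12\langle z,\mathcal Az\rangle-\tfrac16\sum_i\langle V'''(X_i)z_i^3\rangle .$$

The $O(\varepsilon^2)$ part of $y$ drops out of $S_3$ by the equation for $z$. Put $Y=X_0+X_2$ and $Z=X_1+X_3$. The nonzero entries of $\mathcal AX$ are:

| site | $-3$ | $-2$ | $-1$ | $0$ | $1$ | $2$ | $3$ | $4$ | $5$ | $6$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $\mathcal AX$ | $X_0$ | $X_1$ | $Y$ | $Z$ | $Y$ | $Z$ | $Y$ | $Z$ | $X_2$ | $X_3$ |

Set $\theta_0=0$ and $\phi_i=\pi/2+\delta_i$, and use the coordinates

$$a=\delta_1+\delta_2,\qquad b=\delta_2+\delta_3,\qquad c=\delta_1+\delta_3 .$$

Since $x(w+\pi)=-x(w)$, we have $Y=-ax'+O(|\delta|^2)$ and $Z=-b\tilde x+O(|\delta|^2)$, where $\tilde x(w)=x'(w+\pi/2)$.

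*First order.* The function $\psi(s)=C(\pi/2+s)$ is odd, and

$$S_1=\sum_i\psi(\delta_i)-\psi\Big(\sum_i\delta_i\Big)=-\kappa\,abc+O(|\delta|^5),\qquad\kappa=-\tfrac14M''(\pi/2).$$

*Second order.* The sites $-3,-2,5,6$ contribute constants. The others contribute

$$\tfrac12\langle Z,(R_0+R_2+R_*)Z\rangle+\tfrac12\langle Y,(R_1+R_3+R_*)Y\rangle .$$

At $\delta=0$ we have $R_0=R_2$, and $R_1=R_3$ is its translate by $\pi/2$. Hence

$$S_2=\text{const}+\tfrac\alpha2(a^2+b^2)+O(|\delta|^3),\qquad\alpha=2\langle\tilde x,L^{-1}\tilde x\rangle+\langle x',R_*x'\rangle . \tag{15}$$

*Third order.* We have $z_i=O(|\delta|)$ for $-1\le i\le4$, and $V'''(0)=0$. Up to $O(|\delta|^2)$, only bonds with an end in $\{-3,-2,5,6\}$ contribute to $S_3$. To this order the bond $(-3,0)$ cancels $(2,5)$, because $X_2=-X_0$ and $R_2=R_0$ at $\delta=0$. Likewise $(-2,1)$ cancels $(3,6)$.

Let $\tilde C$ be the autocorrelation of $R_*x$. The remaining bonds $(-3,-2)$, $(-2,-1)$, $(4,5)$ and $(5,6)$ give $\tilde C(\phi_1)$, $\tilde C(\phi_1)+\tilde C(\phi_2)$, $\tilde C(\phi_2)+\tilde C(\phi_3)$ and $\tilde C(\phi_3)$ respectively. Since $\tilde C(\pi/2)=0$,

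$$S_3=-\beta(a+b+c)+O(|\delta|^2),\qquad\beta=-\tilde C'(\pi/2).$$

Now replace $(a,b,c)$ by $\varepsilon(a,b,c)$ and set $\eta=\varepsilon$. The remainder in (14) is $\varepsilon^4$ times a smooth function, so it becomes a constant plus $O(\varepsilon^5)$. Thus, in $C^2$ on bounded sets,

$$\mathcal S=\text{const}-\varepsilon^4\,[\Psi+O(\varepsilon)],\qquad\Psi=-\kappa\,abc+\tfrac\alpha2(a^2+b^2)-\beta(a+b+c), \tag{16}$$

with $\kappa,\alpha,\beta$ evaluated at $\eta=0$.

### B. Signs of the coefficients

Lemma 3 gives $\kappa>0$.

The function $g=R_*x'$ solves $-\omega^2g''-g=v>0$ on $(0,\pi)$ and vanishes at both ends. Since $\omega>1$, the Green function of this problem is positive, so $g>0$. Hence (6) applies to $-R_*x$, and $\beta>0$.

It remains to show that $\alpha<0$. The orbit of amplitude $\rho$ is $x=\rho\,{\rm cn}(\sqrt{1+\rho^2}\,t)$, with squared modulus $\rho^2/(2+2\rho^2)<1/2$. Its nome therefore satisfies $q<e^{-\pi}$.

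The function $\tilde x$ lies in the span of the $\cos mw$ with $m$ odd. On this space $L$ is a Sturm-Liouville operator on $(0,\pi/2)$, with a Neumann condition at $0$ and a Dirichlet condition at $\pi/2$. Direct differentiation gives $L({\rm cn\,dn})=\frac32\rho^2\,{\rm cn\,dn}$, and this eigenfunction has no interior zero. Every other eigenfunction vanishes both at $\pi/2$ and at an interior point. Since $Lv=0$ with $v>0$ on $(0,\pi)$, Sturm comparison shows that all other eigenvalues are negative. Hence

$$\langle\tilde x,L^{-1}\tilde x\rangle\le\frac2{3\rho^2}\langle\tilde x^2\rangle .$$

In $\langle x',R_*x'\rangle=-\frac12\sum m^2A_m^2/(m^2\omega^2-1)$ all terms are negative. Keeping only the first, we get

$$\alpha\le\frac2{3\rho^2}\sum_mm^2A_m^2-\frac{A_1^2}{2(\omega^2-1)} . \tag{17}$$

For odd $m$, the coefficient $A_m$ is a fixed positive multiple of $q^{m/2}/(1+q^m)$ [18]. So the ratios $s_m=A_m/A_1$ satisfy $0<s_{m+2}/s_m<q(1+q)<1/22$. With $\sigma=\sum_{m\ge3}s_m$, this gives

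$$0<\sigma<\tfrac1{20},\qquad\rho=A_1(1+\sigma),\qquad\sum_{m\ge3}m^2s_m^2<10\sigma^2 .$$

Write $x=A_1(\cos w+\tau)$, so that $|\tau|\le\sigma$ and $\langle\tau^2\rangle\le\sigma^2/2$. The first harmonic of the equation $\omega^2x''+x+x^3=0$ gives

$$\frac{\omega^2-1}{A_1^2}=2\langle(\cos w+\tau)^3\cos w\rangle\le\tfrac34+\tfrac34s_3+3\sigma^2+\sigma^3\le\tfrac34(1+\sigma+5\sigma^2).$$

Substituting in (17), we find

$$\alpha\le\frac23\left[\frac{1+10\sigma^2}{(1+\sigma)^2}-\frac1{1+\sigma+5\sigma^2}\right]<0,$$

because $(1+10\sigma^2)(1+\sigma+5\sigma^2)<(1+\frac12\sigma)(1+\frac54\sigma)<(1+\sigma)^2$.

### C. Persistence of multibreathers

The critical points of $\Psi$ solve

$$\kappa ab=-\beta,\qquad\alpha a-\kappa bc=\beta,\qquad\alpha b-\kappa ac=\beta . \tag{18}$$

The first equation gives $ab<0$, so $a\ne b$. The difference of the other two is $(a-b)(\alpha+\kappa c)=0$. Hence (18) is equivalent to

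$$c=-\alpha/\kappa,\qquad\alpha(a+b)=\beta,\qquad ab=-\beta/\kappa . \tag{19}$$

Since $\alpha\ne0$ and $\beta/\kappa>0$, there are exactly two real solutions, exchanged by $a\leftrightarrow b$. At both, the Hessian determinant of $\Psi$ is $-\alpha\kappa^2(a-b)^2\ne0$. By (16) and the implicit function theorem, each continues to a critical point of the exact reduced action. We have proved:

**Theorem 4.** *Let $V=x^2/2+x^4/4$, $r=3$, $k_2=0$ and $k_3=1$. For every $\omega>1$ and all small $\varepsilon$ of either sign, the chain has two distinct four-site multibreathers with*

$$\phi_i=\frac\pi2+O(\varepsilon),\qquad i=1,2,3.$$

*Their time reversals give two more, with $\phi_i=-\pi/2+O(\varepsilon)$.*

## VII. Discussion: comparison with the DNLS results

The persistence conditions of the DNLS equation are (2) with $M=\sin$. For even potentials $\gamma=1$, so the critical couplings in Theorems 1 and 3 equal their DNLS values at every amplitude, however anharmonic the orbit is. For class (A), the higher harmonics affect these couplings only through the single number $\gamma$.

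The degenerate vortex behaves differently. It does not persist in the DNLS counterpart of the chain of Section VI [13, Theorem 2.1], and (15) shows why. If only the first harmonic is kept, $L$ acts on $\cos w$ as multiplication by $\frac32A_1^2=2(\omega^2-1)$. The two terms of $\alpha$ then cancel exactly, and for $\alpha=0$ the system (19) has no solution.

In the KG chain the higher harmonics break this cancellation at every nonzero amplitude. The transfer of nonexistence from the DNLS to the KG equation, carried out in [14] for the zigzag chain, therefore has no analogue for this model.

## VIII. Conclusions

The sharp inequality (7) controls the persistence conditions on the whole torus of phase differences. It gives a criterion, valid for any number of sites and any range, under which the nearest-neighbor picture survives intact. For next-nearest-neighbor chains it gives the exact onset of phase-shift multibreathers, and Table I lists all stable standard states. We have also solved the three-site problem of [10] and the vortex problem of [14].

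Several questions remain. Our bounds on $\varepsilon$ are not uniform in $n$. For positive, decaying couplings Theorem 1(a) is a sufficient condition, and we have not found the exact threshold. We have not decided whether $\phi_1=\phi_2$ holds for $k>1$ outside classes (S) and (A), nor whether the vortices of Theorem 4 are stable.
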